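\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\eps{\varepsilon}\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cR{\mathcal R}
\def\cJ{\mathcal J}\def\cD{\mathcal D}\def\ee{\mathbf e_1}
\def\jab{j^\eps_{\alpha,\beta}}\def\jB{j^{\rm B}_{\alpha,\beta}}
\def\sH{\sigma^{\rm H}_{\alpha,\beta}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title{Sharp time scales for the current in periodic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
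\begin{document}
\maketitle

\begin{abstract}
A uniform electric field of strength $\eps$ is switched on suddenly in a crystal of independent electrons. We prove that the current is given by the Hall conductivity for $t\ll\eps^{-2}$ in insulators, by Bloch oscillations for $t\ll\eps^{-3}$ in metals with isolated bands, and by the minimal conductivity for $t\ll\eps^{-1/2}$ in semimetals. None of these exponents can be improved. For semimetals we also obtain the crossover to a current of order $\eps^{3/2}t$. Finally we show that the conductivity exists without any average in time, because two Bloch bands cannot be parallel. This last fact holds without restriction in dimensions one and two, and for smooth vector potentials and bounded scalar potentials in dimension three.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cR$ be a lattice of $\R^d$, $d\le3$, and let
\begin{equation}\label{H}
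H=\tfrac12(-i\nabla+\cA)^2+V,\qquad \cA\in L^4_{\rm per}(\R^d;\R^d),\quad \nabla\cdot\cA=0,\quad V\in L^2_{\rm per}(\R^d;\R).
\end{equation}
At time $0$ the electrons fill the spectrum of $H$ up to the Fermi level $\mu_{\rm F}$. They then evolve under $H+\eps\,x\cdot e_\beta$. We study the current per unit volume $\jab(t)$ in a direction $e_\alpha$.

This problem was set up by Canc\`es, Fermanian Kammerer, Levitt and Siraj-Dine \cite{CFLS}. They computed the \emph{time average} of $\jab/\eps$ for insulators when $1\ll t\ll\eps^{-1}$, and for semimetals when $1\ll t\ll\eps^{-1/6}$. For metals they obtained Bloch oscillations up to times of order $\eps^{-1}|\log\eps|$. They left two questions open: whether the time average is needed, and what happens at later times. Our answers are as follows.
\begin{itemize}
\item For insulators, the averaged conductivity is the Hall conductivity for $1\ll t\ll\eps^{-2}$. If no two bands are parallel, the average can be dropped for $1\ll t\ll\eps^{-1}$, and convergence holds in mean square on the whole range. Both ranges are optimal.
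\item For metals with isolated bands, Bloch oscillations last for $t\ll\eps^{-3}$, which is optimal. In tight-binding models they last for a time $e^{c/\eps}$. We also identify the term of order $\eps$ in the ballistic regime.
\item For semimetals and $1\ll t\ll\eps^{-1}$, the instantaneous conductivity is described by one universal function $F$ of $\sqrt\eps\,t$, with $F(0)=\frac1{16}$ and $F(\tau)\sim\tau/(2\pi^2)$ at infinity. We also compute the current for $t$ of order $\eps^{-1}$.
\item Parallel bands do not occur for \eqref{H} if $d\le2$, nor if $d=3$, $\cA$ is smooth and $V$ is bounded.
\end{itemize}
The exponents $2$ and $3$ have the same origin. Switching on the field excites a density $\eps^2$ of electrons, and these may be accelerated to a velocity $\eps t$. They then carry a current $\eps^3t$.

\medskip
For gapped systems and \emph{adiabatic} switching, linear response is justified in \cite{Teu}, and the Hall current is linear to all orders \cite{MM}. That protocol avoids the excitations which determine our time scales. For sudden switching, the decay of the transient linear response was discussed for the quantum Hall effect in \cite{MGH}.

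For semimetals, the closest rigorous work is that of Marcelli, Pigozzi and Porta \cite{MPP}. They compute the longitudinal Kubo conductivity of lattice models with general cones, and our formula at $\sqrt\eps\,t=0$ agrees with theirs. They also derive linear response for fields that vary slowly in space and are switched on adiabatically over a time $t$, under a condition which amounts to $\eps t^2\log t\ll1$. The crossover at $t\sim\eps^{-1/2}$ and the law $\eps^{3/2}t$ were predicted in the physics literature, for the Dirac equation and the nearest-neighbour model of graphene \cite{LR,DM,RLKK}. We know of no earlier proof for a crystal. For rigorous Landau--Zener theory in other settings, see \cite{Hag,FG}.

When $\cA=0$, the absence of parallel bands follows from the irreducibility of the Bloch variety. This was proved by Kn\"orrer and Trubowitz \cite{KT} for $d=2$, and recently by Liu \cite{Liu} for continuous potentials on a cubic lattice in any dimension. But the Hall conductivity vanishes when $\cA=0$, so we need a proof that allows magnetic fields. In dimension three we take from \cite{Liu} the idea of trapping an eigenvalue along an irrational imaginary ray, and from Sobolev \cite{Sob} the removal of $\cA$ by a pseudodifferential conjugation. In dimension two we use the complex gauge factors familiar from \cite{BS}.

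\medskip
Our treatment of the dynamics starts from the fibered formula and the first-order adiabatic expansion of \cite{CFLS}. We replace their Gr\"onwall estimate by a linear bound on the growth of the velocity, and we combine it with the superadiabatic projectors of Nenciu \cite{Nen} and Joye and Pfister \cite{JP}. Near a Dirac point we keep track of the exact powers of the gap.

Section~\ref{s:res} states the results. Section~\ref{s:pert} contains the perturbation theory, and Section~\ref{s:NP} deals with parallel bands. Insulators, metals and semimetals are treated in Sections~\ref{s:ins}, \ref{s:met} and~\ref{s:sm}. The examples showing optimality are in the Appendix.

\section{Main results: the current and its time scales}\label{s:res}

\subsection{Notation}

Let $\cR^*$ be the dual lattice, $\cB$ a cell of $\cR^*$, and $D=-i\nabla$. The fibers $H_k=\frac12(D+k+\cA)^2+V$ act on $L^2_{\rm per}$ with domain $H^2_{\rm per}$. They are quasi-periodic: $H_{k+K}=T_KH_kT_K^*$ for $K\in\cR^*$, where $T_K=e^{-iK\cdot x}$. After a shift of the energies, we assume $H\ge1$. The eigenvalues of $H_k$ are $\lambda_{1,k}\le\lambda_{2,k}\le\cdots$, with orthonormal eigenfunctions $u_{n,k}$ that are measurable in $k$. We write $\partial_\alpha=e_\alpha\cdot\nabla_k$ and
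\[
N_k=\#\{n:\lambda_{n,k}\le\mu_{\rm F}\},\qquad g_{N,k}=\min(1,\lambda_{N+1,k}-\lambda_{N,k}).
\]
Where $g_{N,k}>0$, we denote by $P_{N,k}$ the projector on the first $N$ eigenfunctions, and by
\[
\Omega_{N,k}=-i\Tr\big(P_{N,k}[\partial_\alpha P_{N,k},\partial_\beta P_{N,k}]\big)
\]
its Berry curvature. We set $P_{0,k}=0$ and $g_{0,k}=1$.

Let $k(t)=k-\eps te_\beta$. Let $U_k(t,t')$ be the propagator of $t\mapsto H_{k(t)}$, which preserves $H^2_{\rm per}$, and let $U_k(t)=U_k(t,0)$. By \cite[Proposition 2.2]{CFLS},
\begin{equation}\label{j}
\jab(t)=-(2\pi)^{-d}\int_\cB\Tr\big(\partial_\alpha H_{k(t)}\,U_k(t)P_{N_k,k}U_k(t)^*\big)\,dk .
\end{equation}
We compare this current with the Bloch current and the Hall conductivity,
\[
\jB(s)=-(2\pi)^{-d}\int_\cB\sum_{n\le N_k}\partial_\alpha\lambda_{n,k-se_\beta}\,dk,\qquad
\sH=(2\pi)^{-d}\int_\cB\Omega_{N_k,k}\,dk .
\]
The bands are periodic and Lipschitz, so $\jB=0$ when $N_k$ is constant almost everywhere.

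The constants $c,C>0$, and those implied by $O(\cdot)$, do not depend on $k$, $\eps$ or $t$. The field strength $\eps>0$ is always small. A limit such as ``$t\to\infty$, $\eps t\to0$'' is taken along an arbitrary sequence $(\eps,t)$ with these properties.

\subsection{Insulators, metals, semimetals}

\begin{assumption}[insulator]\label{a:ins}
$\mu_{\rm F}\notin\sigma(H)$.
\end{assumption}

\begin{assumption}[metal]\label{a:met}
$\mu_{\rm F}\in\sigma(H)$, and $\mu_{\rm F}$ is not a multiple eigenvalue of any $H_k$.
\end{assumption}

\begin{assumption}[semimetal]\label{a:sm}
We have $d=2$, and $\lambda_{N,k}<\mu_{\rm F}<\lambda_{N+1,k}$ for some $N$ and all $k$ except finitely many points $k^i$, $i\in\mathcal I$, modulo $\cR^*$. At $k^i$, the eigenvalue $\mu_{\rm F}=\lambda_{N,k^i}=\lambda_{N+1,k^i}$ has multiplicity two, and for some invertible real matrix $M_i$,
\[
\omega(k):=\lambda_{N+1,k}-\lambda_{N,k}=2|M_i(k-k^i)|+O(|k-k^i|^2).
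\]
\end{assumption}

These assumptions contain those of \cite{CFLS}. The cones may be anisotropic and tilted, and we require neither time-reversal symmetry nor extra regularity of $V$.

We say that $H$ has \emph{no parallel bands} if no difference $\lambda_{m,k}-\lambda_{n,k}$ is equal to a nonzero constant on a nonempty open set.

\subsection{Main results}

\begin{theorem}[parallel bands]\label{t:NP}
The operator \eqref{H} has no parallel bands if $d\le2$, or if $d=3$, $\cA\in C^\infty$ and $V\in L^\infty$.
\end{theorem}

For rougher coefficients in dimension three we do not know whether parallel bands can occur. In that case, and only then, their absence is an actual hypothesis below.

\begin{theorem}[insulators]\label{t:ins}
Let Assumption~\ref{a:ins} hold.
\begin{enumerate}
\item For $0<t\le e^{c/\eps}$,
\[
\frac1t\int_0^t\frac{\jab(t')}{\eps}\,dt'=\sH+O\Big(\frac1t+\eps+\eps^2t\Big).
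\]
\item If $H$ has no parallel bands, then $\jab(t)/\eps\to\sH$ as $t\to\infty$, $\eps t\to0$. Moreover,
\[
\frac1t\int_0^t\Big|\frac{\jab(t')}{\eps}-\sH\Big|^2dt'\to0\qquad\text{as }t\to\infty,\ \eps^2t\to0 .
\]
\end{enumerate}
\end{theorem}

The error in \cite[Theorem 2.7]{CFLS} is $O\big((t^{-1}+\eps+\eps t)e^{\eta\eps t}\big)$. The second assertion shows that $\lim_{t\to\infty}\lim_{\eps\to0}\jab(t)/\eps$ exists, as the simulations of \cite{CFLS} suggested.

\begin{theorem}[metals]\label{t:met}
Let Assumption~\ref{a:met} hold.
\begin{enumerate}
\item If $H$ has no parallel bands, then as $t\to\infty$, $\eps t\to0$,
\[
\jab(t)=\jB(\eps t)+\eps\,\sH+o(\eps).
\]
\item Suppose that $g_{N,k}>0$ for all $k$ whenever $N$ is one of the values taken by $k'\mapsto N_{k'}$. Then, for $0\le t\le e^{c/\eps}$,
\[
\jab(t)=\jB(\eps t)+O(\eps+\eps^3t).
\]
\end{enumerate}
\end{theorem}

The corresponding errors in \cite[Theorem 2.8]{CFLS} are $O(\eps+\eps^2t^2)$, with $\jB$ replaced by its linearization, and $O\big((\eps+\eps^2t)e^{\eta\eps t}\big)$.

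For semimetals we need the Dirac Hamiltonian $h^D_q=q_1\sigma_1+q_2\sigma_2$, where the $\sigma_l$ are the Pauli matrices, and its negative spectral projector $p_q$. Let $\ee=(1,0)$. For $\tau\ge0$, let $W_q(s,s')$ be the propagator of $s\mapsto h^D_{q-s\tau^2\ee}$. For $\tau>0$ we set
\begin{equation}\label{F}
F(\tau)=\lim_{R\to\infty}F_R(\tau),\qquad
F_R(\tau)=\frac1{4\pi^2\tau^2}\int_{|q|\le R}\Tr\Big(\sigma_1\big(p_{q-\tau^2\ee}-W_q(1,0)\,p_q\,W_q(1,0)^*\big)\Big)dq .
\end{equation}

\begin{theorem}[semimetals]\label{t:sm}
The limit \eqref{F} exists and extends continuously to $[0,\infty)$. It satisfies $F(0)=\frac1{16}$, and $F(\tau)\sim\tau/(2\pi^2)$ as $\tau\to\infty$. Let Assumption~\ref{a:sm} hold and set $m_i=|M_ie_\beta|$.
\begin{enumerate}
\item The integral defining $\sH$ converges absolutely. As $t\to\infty$, $\eps t\to0$,
\[
\frac{\jab(t)}\eps=\sH+\sum_{i\in\mathcal I}\frac{M_ie_\alpha\cdot M_ie_\beta}{|\det M_i|}\,F\big(\sqrt{m_i\eps}\;t\big)+o\big(1+\sqrt\eps\,t\big).
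\]
\item Let $s_0>0$ be such that $\lambda_N$ and $\lambda_{N+1}$ are simple eigenvalues at $k^i-se_\beta$ for all $i$ and all $0<s\le s_0$. As $\sqrt\eps\,t\to\infty$ with $\eps t\le s_0$,
\[
\jab(t)=-\frac{\sqrt\eps}{4\pi^2}\sum_{i\in\mathcal I}\frac{m_i^{3/2}}{|\det M_i|}\int_0^{\eps t}(\partial_\alpha\omega)(k^i-se_\beta)\,ds+o(\eps^{3/2}t).
\]
\end{enumerate}
\end{theorem}

Every small $s_0$ is admissible. In the setting of \cite[Theorem 2.10]{CFLS}, $M_i$ is scalar and $\sH=0$. The instantaneous conductivity then tends to $\frac{|\mathcal I|}{16}e_\alpha\cdot e_\beta$ for $1\ll t\ll\eps^{-1/2}$. In every semimetal, the longitudinal conductivity diverges for $\eps^{-1/2}\ll t\ll\eps^{-1}$, so the exponent $\frac12$ is sharp. The ranges in the other two theorems are sharp as well.

\begin{proposition}[optimality]\label{p:opt}
Let $d=1$, $\cA=0$ and $e_\alpha=e_\beta=1$, so that $\sH=0$.
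\begin{enumerate}
\item Let $V=\kappa\,{\rm sn}^2(x|\kappa)$ be the Lam\'e potential with small parameter $\kappa>0$. Let $\mu_{\rm F}$ lie in the first gap or in the interior of the first band. Then
\[
\frac1t\int_0^t\big(\jab(t')-\jB(\eps t')\big)dt'\ge c\,\eps^3t\qquad\text{for }C/\eps\le t\le e^{c/\eps}.
\]
\item Let $V=\cos x$, and let $\mu_{\rm F}$ lie in the first gap. Then $\jab(1/\eps)/\eps$ does not tend to $0$ as $\eps\to0$.
\end{enumerate}
\end{proposition}

\begin{remark}[tight-binding models]\label{r:tb}
Sections~\ref{s:pert} and \ref{s:ins}--\ref{s:sm} also apply when $H_k$ is a real-analytic quasi-periodic family of Hermitian matrices. The absence of parallel bands must then be assumed in Theorems~\ref{t:ins}(2), \ref{t:met}(1) and~\ref{t:sm}(1). Since $H_k$ is bounded, the factor $1+\eps|t-t'|$ in \eqref{energy} disappears. So do the terms $\eps^2t$ and $\eps^3t$ in Theorems~\ref{t:ins}(1) and~\ref{t:met}(2). Bloch oscillations thus persist, with an error $O(\eps)$, up to time $e^{c/\eps}$.
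\end{remark}

\section{Perturbation theory for the time-dependent fibers}\label{s:pert}

For a vector or an operator $X$ in the fiber over $k$, let $\|X\|_*=\|H_k^{1/2}X\|$. These norms are uniformly equivalent when $k$ stays in a bounded set. The operators $\partial_\alpha H_kH_k^{-1/2}$ are uniformly bounded, so
\[
|\Tr(\partial_\alpha H_kX)|\le C\,{\rm rank}(X)\,\|X\|_* .
\]
We only apply this bound to operators of bounded rank, possibly under an integral sign.

In this section $N$ is fixed and dropped from the notation. We often write $U$ for $U_k(t)$. Set
\[
\rho_k(t)=\Tr\big(\partial_\alpha H_{k(t)}(P_{k(t)}-UP_kU^*)\big).
\]
Taking $N=N_k$, formula \eqref{j} and the Hellmann--Feynman theorem give
\begin{equation}\label{split}
\jab(t)=\jB(\eps t)+(2\pi)^{-d}\int_\cB\rho_k(t)\,dk .
\end{equation}

\subsection{Growth of the energy and Duhamel formulae}

Let $\psi(t)=U_k(t,t')\psi$ with $\psi\in H^2_{\rm per}$. The derivative of $\|\psi(t)\|_*^2$ is $-\eps\langle\psi(t),\partial_\beta H_{k(t)}\psi(t)\rangle$, which is at most $C\eps\|\psi\|\,\|\psi(t)\|_*$ in modulus. Hence $\|\psi(t)\|_*\le\|\psi\|_*+C\eps|t-t'|\,\|\psi\|$. By density,
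\begin{equation}\label{energy}
\|U_k(t,t')X\|_*\le C(1+\eps|t-t'|)\|X\|_* .
\end{equation}

Let $X_k$ be a smooth family of finite-rank operators such that $X_k$ and $X_k^*$ take their values in $H^2_{\rm per}$. Set $\cD X=[H,X]+i\eps\partial_\beta X$. Differentiation in $t'$ gives
\begin{equation}\label{duh}
X_{k(t)}-UX_kU^*=i\int_0^tU_k(t,t')(\cD X)_{k(t')}U_k(t,t')^*\,dt' .
\end{equation}
In particular, if the gap is open along the segment $[k,k(t)]$,
\begin{equation}\label{duhP}
UP_kU^*-P_{k(t)}=\eps\int_0^tU_k(t,t')\,\partial_\beta P_{k(t')}\,U_k(t,t')^*\,dt' .
\end{equation}

Next let $S_k:\C^\nu\to H^2_{\rm per}$ be smooth with $H_kS_k=S_kh_k$, where $h_k$ is Hermitian. Let $w(t,t')$ be the propagator of $h_{k(t)}$. The $t''$-derivative of $U_k(t,t'')S_{k(t'')}w(t'',t')$ is $-\eps U_k(t,t'')(\partial_\beta S)w(t'',t')$. Therefore, for bounded $\eps|t-t'|$,
\begin{equation}\label{follow}
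\|U_k(t,t')S_{k(t')}-S_{k(t)}w(t,t')\|_*\le C\eps|t-t'|\sup_{[k(t'),k(t)]}\|\partial_\beta S\|_* .
\end{equation}

\subsection{First-order adiabatic theory}

Suppose $g=g_k>0$. Let $G(z)=(z-H_k)^{-1}$, and integrate over the rectangle with sides $\re z=0$, $\re z=\lambda_{N,k}+g/2$ and $\im z=\pm1$. Then $P=\frac1{2\pi i}\oint G\,dz$, and we define
\[
P^{(1)}=\frac1{2\pi i}\oint G\;i[\partial_\beta P,P]\;G\,dz .
\]
This self-adjoint operator is off-diagonal with respect to $P$, and $[H,P^{(1)}]=-i\partial_\beta P$. For $n\le N<m$,
\begin{equation}\label{elements}
\langle u_m,P^{(1)}u_n\rangle=i\,\frac{\langle u_m,\partial_\beta Hu_n\rangle}{(\lambda_m-\lambda_n)^2}.
\end{equation}
Set $a_{nm}=(\lambda_m-\lambda_n)^{-2}\langle u_n,\partial_\alpha Hu_m\rangle\langle u_m,\partial_\beta Hu_n\rangle$. Then $\sum_{n\le N<m}a_{nm}=\Tr(P\,\partial_\alpha P\,\partial_\beta P)$, so that
\begin{equation}\label{berry}
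\Omega=2\im\sum_{n\le N<m}a_{nm}=-\Tr(\partial_\alpha H\,P^{(1)}).
\end{equation}

On the contour, $\|HG(z)\|\le C(g+|\im z|)^{-1}$. For $l\ge2$, the integral of $(g+|\im z|)^{-l}$ is $O(g^{1-l})$. Differentiating under the integral sign, we find
\begin{equation}\label{powers}
\|\nabla^lP\|_*\le C_l\,g^{-l},\qquad\|\nabla^lP^{(1)}\|_*\le C_l\,g^{-l-2}.
\end{equation}
The oscillatory part of the current is
\begin{equation}\label{Theta}
\Theta_k(t)=\Tr\big(\partial_\alpha H_{k(t)}UP^{(1)}_kU^*\big)=2\re\sum_{n\le N}\big\langle\partial_\alpha H_{k(t)}Uu_{n,k},\,UP_k^{(1)}u_{n,k}\big\rangle .
\end{equation}

\begin{lemma}\label{l:first}
Let $\eps t$ be bounded, and let $I=\int_0^{\eps t}g_{k-se_\beta}^{-3}\,ds$. If the gap is open on $[k,k(t)]$, then
\begin{align}
\|UP_kU^*-P_{k(t)}\|_*&\le C\eps\big(g_k^{-2}+g_{k(t)}^{-2}+I\big),\label{first1}\\
\rho_k(t)/\eps&=\Omega_{k(t)}+\Theta_k(t)+O(I).\label{first2}
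\end{align}
\end{lemma}

\begin{proof}
We have $\cD(P+\eps P^{(1)})=i\eps^2\partial_\beta P^{(1)}$. By \eqref{duh}, as in \cite[Proposition 5.3]{CFLS},
\[
UP_kU^*-P_{k(t)}=\eps P^{(1)}_{k(t)}-\eps UP^{(1)}_kU^*+\eps^2\int_0^tU_k(t,t')\,\partial_\beta P^{(1)}_{k(t')}\,U_k(t,t')^*dt'.
\]
Both claims now follow from \eqref{energy}, \eqref{berry} and \eqref{powers}.
\end{proof}

\subsection{Dephasing}

We use a standard fact \cite{Wil,Kuc}. Outside a closed null set, any given finite number of bands have locally constant multiplicities. There, these eigenvalues and their eigenprojectors are real-analytic. Let $\theta_n(k)=\int_0^t\lambda_{n,k(t')}dt'$.

\begin{lemma}\label{l:RL}
Suppose that $H$ has no parallel bands. Let $a\in L^1(\cB)$ vanish where $\lambda_m=\lambda_n$. Then $\int_\cB a\,e^{-i(\theta_m-\theta_n)}dk\to0$ as $t\to\infty$, $\eps t\to0$. The value $\eps=0$ is allowed.
\end{lemma}

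\begin{proof}
Consider the open set where $\lambda_m-\lambda_n$ is analytic and has nonzero gradient. By analyticity and the hypothesis, it has full measure in $\{\lambda_m\neq\lambda_n\}$. By density, we may take $a$ smooth and compactly supported in this set. On the support of $a$, the function $(\theta_m-\theta_n)/t$ tends to $\lambda_m-\lambda_n$ in $C^2$. One integration by parts gives the bound $O(1/t)$.
\end{proof}

\begin{proposition}\label{p:deph}
Suppose that $H$ has no parallel bands. Let $X\subset\cB$ be measurable, with $\inf_Xg_k>0$. Then $\eps^{-1}\int_X\rho_k(t)\,dk\to\int_X\Omega_k\,dk$ as $t\to\infty$, $\eps t\to0$.
\end{proposition}

\begin{proof}
By \eqref{first2}, it is enough to show that $\int_X\Theta_k(t)\,dk\to0$. In \eqref{Theta}, expand $P^{(1)}u_n$ in the $u_m$ and keep only the terms $m\le m_0$. By \eqref{energy} and \eqref{elements}, the resulting error tends to zero as $m_0\to\infty$, uniformly in $k\in X$ and in $(\eps,t)$.

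For almost every $k$, the eigenprojector $E_{k'}$ of $\lambda_{m,k'}$ is smooth near $k'=k$, for each $m\le m_0$. Formula \eqref{follow} with $S_{k'}=E_{k'}u_{m,k}$ gives $\|Uu_{m,k}-e^{-i\theta_m}u_{m,k}\|_*\to0$. By dominated convergence, the truncated integral is
\[
2\re\sum_{n\le N<m\le m_0}\int_Xi\,a_{nm}\,e^{-i(\theta_m-\theta_n)}dk+o(1).
\]
It tends to zero by Lemma~\ref{l:RL}.
\end{proof}

\subsection{Exponentially long times}

In this subsection we assume that $g_k>0$ for all $k$. The next lemma is a version of the constructions in \cite{Nen,JP}. We include the proof because we need the norm $\|\cdot\|_*$.

\begin{lemma}\label{l:super}
There are smooth orthogonal projectors $\Pi_k$ of rank $N$, depending on $\eps$, such that
\[
\|\Pi-P-\eps P^{(1)}\|_*\le C\eps^2,\qquad\|\cD\Pi\|_*\le Ce^{-c/\eps}.
\]
\end{lemma}

\begin{proof}
Take $k$ complex with $|\im k|<\varrho$, $\varrho$ small, and use the contour and the norm attached to $\re k$. For a small bounded holomorphic family $Y_k$, the formula $\Pi[Y]=\frac1{2\pi i}\oint(z-H_k-Y_k)^{-1}dz$ defines a holomorphic projector of rank $N$. It satisfies $\|\Pi[Y]\|_*\le C$ and $\|\Pi[Y]-\Pi[Y']\|_*\le C\|Y-Y'\|$. Define
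\[
Y_0=0,\qquad\Pi_n=\Pi[Y_n],\qquad Y_{n+1}=i\eps[\partial_\beta\Pi_n,\Pi_n].
\]
These operators are self-adjoint for real $k$. Since $\partial_\beta\Pi_n=[[\partial_\beta\Pi_n,\Pi_n],\Pi_n]$, we have $\cD\Pi_n=[Y_{n+1}-Y_n,\Pi_n]$.

For $B\ge1$, let $\|\cdot\|_{(n)}$ be the supremum of $\|\cdot\|_*$ over $|\im k|<\varrho/2-nB\eps$. Let $\delta_n=\|Y_{n+1}-Y_n\|_{(n)}$, so that $\delta_0\le C_1\eps$. Suppose that $\delta_l\le2^{-l}C_1\eps$ for all $l<n$. For these $l$, Cauchy's inequality gives
\[
\|\Pi_{l+1}-\Pi_l\|_{(l)}\le C\delta_l,\qquad\|\partial_\beta(\Pi_{l+1}-\Pi_l)\|_{(l+1)}\le C\delta_l/(B\eps).
\]
Summing over $l$, we see that $\|\partial_\beta\Pi_l\|_{(l)}\le C$ for $l\le n$, with $C$ independent of $n$ and $B$. Hence $\delta_n\le C(B^{-1}+\eps)\delta_{n-1}$. This is at most $\delta_{n-1}/2$ if $B$ is large and $\eps$ is small.

The induction runs up to $n=\lfloor\varrho/(4B\eps)\rfloor$. Then $\Pi=\Pi_n$ satisfies the second bound. Also $\Pi-P=O(\eps)$ for $|\im k|<\varrho/4$, so $\partial_\beta(\Pi-P)=O(\eps)$ for real $k$. Thus $Y_n=Y_{n+1}+O(\delta_n)=i\eps[\partial_\beta P,P]+O(\eps^2)$. The first bound follows by expanding the resolvent.
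\end{proof}

By \eqref{duh} and \eqref{energy}, after decreasing $c$,
\begin{equation}\label{invariant}
\|U\Pi_kU^*-\Pi_{k(t)}\|_*\le\eps^3\qquad\text{for }0\le t\le e^{c/\eps}.
\end{equation}
Let $\cJ_k=(1-P_k)\,\partial_\alpha H_k\,P_k$ and $\cJ_k(t)=U^*\cJ_{k(t)}U$.

\begin{proposition}\label{p:long}
For $0\le t\le e^{c/\eps}$,
\begin{equation}\label{long}
\rho_k(t)/\eps=\Omega_{k(t)}+2\re\Tr\big(\cJ_k(t)^*P^{(1)}_kP_k\big)+O(\eps+\eps^2t).
\end{equation}
Moreover, $\big\|\int_0^t\cJ_k(t')dt'\big\|\le C(1+\eps t)$.
\end{proposition}

\begin{proof}
Lemma~\ref{l:super}, \eqref{invariant} and \eqref{energy} give
\[
UP_kU^*-P_{k(t)}=\eps P^{(1)}_{k(t)}-\eps UP^{(1)}_kU^*+O(\eps^2(1+\eps t))
\]
in the norm $\|\cdot\|_*$. Hence $\rho_k/\eps=\Omega_{k(t)}+\Theta_k+O(\eps+\eps^2t)$. The left side of the display is $O(\eps+\eps^2t)$ in $\|\cdot\|_*$. By \eqref{invariant}, it is also $O(\eps)$ in operator norm.

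Let $\psi=Uu_{n,k}$ and $\phi=UP^{(1)}_ku_{n,k}$, with $n\le N$. The projector $UP_kU^*$ fixes $\psi$ and annihilates $\phi$. Therefore
\[
\|(1-P_{k(t)})\psi\|_*\le C(\eps+\eps^2t),\qquad\|P_{k(t)}\phi\|\le C\eps .
\]
It follows that $\langle\partial_\alpha H_{k(t)}\psi,\phi\rangle=\langle\cJ_{k(t)}\psi,\phi\rangle+O(\eps+\eps^2t)$. With \eqref{Theta}, this proves \eqref{long}.

Differentiating $[H,P]=0$ gives $\cJ=-[H,X]$ with $X=(\partial_\alpha P)P$. Thus $\cJ_k(t)=i\frac d{dt}(U^*X_{k(t)}U)+O(\eps)$, which proves the last claim.
\end{proof}

\section{Absence of parallel bands}\label{s:NP}

We prove Theorem~\ref{t:NP}. After a translation in $k$, we may assume that $\cA$ has mean zero. For complex $k$ we have $H_k^*=H_{\bar k}$, and $\{(k,\lambda):\lambda\in\sigma(H_k)\}$ is a complex analytic set \cite{Kuc}. Suppose that $\lambda_m-\lambda_n=\omega\neq0$ on an open set. In dimensions two and three, the contradiction will come from the following identity:
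\begin{equation}\label{orth}
H_ku=\lambda u,\quad H_{\bar k}v=(\bar\lambda+\omega)v\quad\Longrightarrow\quad\langle v,u\rangle=0 .
\end{equation}

\subsection{Dimension one}

Here $\cA=0$. The Hill discriminant $\Delta$ is entire, and $\Delta(\lambda_{n,k})$ is a nonconstant analytic function of $k$ that does not depend on $n$. So $\Delta(\lambda+\omega)=\Delta(\lambda)$ on an interval, and hence everywhere. This is impossible, since $\Delta(\lambda)\to+\infty$ as $\lambda\to-\infty$.

\subsection{Dimension two}

For $\lambda\in\R$, let $\mathcal F_\lambda=\{k\in\C^2:\lambda\in\sigma(H_k)\}$. A continuous function on an open subset of $\R^2$ has an uncountable level set. So, for some real $\lambda$, the analytic set $Z=\mathcal F_\lambda\cap\mathcal F_{\lambda+\omega}$ is uncountable. It then has an irreducible component $\Gamma$ of positive dimension.

For a vector $v$, write $v_\pm=v_1\pm iv_2$. We have $\cA=(\partial_2\varphi,-\partial_1\varphi)$ for a real function $\varphi\in W^{1,4}_{\rm per}\subset C^0$, and $D_\pm+\cA_\pm=e^{\mp\varphi}D_\pm e^{\pm\varphi}$. For $k\in\C^2$, write
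\[
k_+=-K_++w,\qquad k_-=-K'_-+w',
\]
where $K,K'\in\cR^*$ are chosen to minimize $|w|$ and $|w'|$. The vector $Q=K-K'$ satisfies $|Q|=2|\im k|+O(1)$.

\begin{lemma}\label{l:2d}
Consider a sequence $k\in\mathcal F_\lambda$ with $|\im k|\to\infty$, $w\to w_\infty$ and $w'\to w'_\infty$. Let $u$ be corresponding eigenfunctions. Then $w_\infty w'_\infty=0$. Along a subsequence and after rescaling $u$, the following limits hold in $L^2_{\rm per}$:
\[
e^{-iK\cdot x}u\to e^{-\varphi}\ \text{ if }w_\infty'\ne0,\qquad e^{-iK'\cdot x}u\to e^{\varphi}\ \text{ if }w_\infty\ne0 .
\]
\end{lemma}

\begin{proof}
Let $u_\pm=(D_\pm+k_\pm)u$, $f=e^{-iK\cdot x}u_-$ and $g=e^{-iK'\cdot x}u_+$. Normalize $u$ so that $\|f\|^2+\|g\|^2=1$. With $W=|\cA|^2+2V-2\lambda\in L^2$, the eigenvalue equation takes the two forms
\begin{align*}
(D_++w+\cA_+)f&=-\cA_-e^{-iQ\cdot x}g-e^{-iK\cdot x}Wu,\\
(D_-+w'+\cA_-)g&=-\cA_+e^{iQ\cdot x}f-e^{-iK'\cdot x}Wu .
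\end{align*}
The symbols $m_\pm(r)=r_\pm+k_\pm$, $r\in\cR^*$, satisfy $|m_+|^2+|m_-|^2=2|r+\re k|^2+2|\im k|^2$. Hence $\|u\|\to0$ and $\|(D+\re k)u\|\le C$. The Gagliardo--Nirenberg inequality applied to $|u|$ gives $\|u\|_{L^4}\to0$. So $Wu\to0$ in $L^{4/3}$.

It follows that $f$ and $g$ are bounded in $W^{1,4/3}$. Along a subsequence they converge in $L^2$, to $f_\infty$ and $g_\infty$. By the Riemann--Lebesgue lemma, the right sides above tend to zero as distributions. Therefore
\[
(D_++w_\infty)(e^\varphi f_\infty)=0,\qquad(D_-+w'_\infty)(e^{-\varphi}g_\infty)=0 .
\]
So $f_\infty$ is a multiple of $e^{-\varphi}$, and it vanishes unless $w_\infty=0$. Likewise $g_\infty$ is a multiple of $e^\varphi$, and it vanishes unless $w'_\infty=0$. They do not both vanish, so $w_\infty w'_\infty=0$.

Suppose $w'_\infty\ne0$, so that $u_+\to0$. We have
\[
Q_-\hat u(K+r)=\frac{Q_-\overline{m_-}\,\hat f(r)+Q_-\overline{m_+}\,\widehat{u_+}(K+r)}{|m_+|^2+|m_-|^2},\qquad m_+=r_++w,\quad m_-=r_-+Q_-+w'.
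\]
Both multipliers are uniformly bounded, and the first tends to $1$ for each $r$. Thus $Q_-e^{-iK\cdot x}u\to f_\infty\neq0$. The other case is symmetric.
\end{proof}

Take a sequence in $Z$ as in the lemma. Passing from $k$ to $\bar k$ replaces $(K,w;K',w')$ by $(K',\bar w';K,\bar w)$. If exactly one of $w_\infty,w'_\infty$ were zero, the lemma applied to $u$ and to $v$ would give $\langle v,u\rangle\to\int e^{\varphi}e^{-\varphi}\ne0$. This contradicts \eqref{orth}. Hence both $w$ and $w'$ tend to zero as $|\im k|\to\infty$ in $Z$.

For large $|\im k|$, the set $Z$ therefore lies in a union of small, mutually separated bidiscs. Since $\Gamma$ is connected and not compact, $\im k$ must be bounded on $\Gamma$. But then the nonvanishing holomorphic function $e^{-k\cdot k}$ tends to zero at infinity on $\Gamma$. This contradicts the maximum principle.

\subsection{Dimension three}

\paragraph{Choice of a direction.}
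Let $a_1,a_2,a_3$ be a basis of $\cR$, and let $q_j=2^{10^j}$ for $j\ge1$. Let $b$ be the unit vector proportional to
\[
a_1+\sum_{j\ \rm even}q_j^{-1}a_2+\sum_{j\ \rm odd}q_j^{-1}a_3 .
\]
Let $b^j$ be obtained by stopping both sums at the index $j$, with the same normalizing factor. Then
\begin{equation}\label{approx}
|b-b^j|\le Cq_j^{-10},\qquad r\cdot b^j\in c\,q_j^{-1}\Z\quad\text{for }r\in\cR^* .
\end{equation}
Given $r\ne0$, take the least $j$ with $q_j\ge C|r|$, where $C$ is large. The vectors $b^j,b^{j+1},b^{j+2}$ are independent, so one of them is not orthogonal to $r$. Then \eqref{approx} gives
\begin{equation}\label{dioph}
|r\cdot b|\ge c|r|^{-1000}\qquad\text{for all }r\in\cR^*\setminus\{0\}.
\end{equation}

For $k=\xi+isb$ with $\xi\in\R^3$, we have
\begin{equation}\label{ray}
2H_k+s^2=2H_\xi+2is\,\pi_b,\qquad\pi_b=b\cdot(D+\xi+\cA).
\end{equation}
We write $\mu=2\lambda+s^2$. In this variable the free eigenvalues are $z_n(s)=|n|^2+2is\,n\cdot b$, for $n\in\xi+\cR^*$.

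\begin{lemma}\label{l:3d}
There is $C_0$ such that the following holds for all large $s$ and all $\xi$. If $\lambda\in\sigma(H_{\xi+isb})$ and $\re\mu\le7s^2$, then $|\mu-z_n(s)|\le C_0$ for some $n$.
\end{lemma}

\begin{proof}
Let $a(x,p)$ be smooth, periodic in $x$ and compactly supported in $p$. Define
\[
\Op(a)=\sum_{r\in\cR^*}e^{ir\cdot x}\,\hat a\big(r,(D+\xi)/s\big).
\]
Its norm is at most $\sum_r\sup_p|\hat a(r,p)|$. Since $\hat a$ is Lipschitz in $p$, with constants decaying rapidly in $r$, we also have $\Op(a)\Op(a')=\Op(aa')+O(1/s)$. By \eqref{dioph},
\[
\Phi(x,p)=-\sum_{r\ne0}\frac{(p+ib)\cdot\hat\cA(r)}{(p+ib)\cdot r}\,e^{ir\cdot x}
\]
is smooth, and it solves $(p+ib)\cdot(D_x\Phi+\cA)=0$. Choose $\chi\in C_c^\infty(\R^3)$ equal to $1$ for $|p|\le6$. Let $a=\chi e^\Phi$ and $E=\Op(a)$. Applying $2H_kE$ to plane waves, we find that the terms of order $s$ cancel:
\[
2H_kE=E(D+k)^2+\Op\big((D_x^2+2\cA\cdot D_x)a\big)+(|\cA|^2+2V)E=E(D+k)^2+O(1).
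\]
Let $H_k^*v=\bar\lambda v$ with $\|v\|=1$. The last identity gives $\|((D+k)^2-2\lambda)^*E^*v\|\le C$.

By \eqref{ray}, $2\langle v,H_\xi v\rangle=\re\mu\le7s^2$. So $\|(D+\xi)v\|\le3s$ for large $s$, and $\|\Op(\chi^2)v\|\ge\sqrt3/2$. Since $E\Op(\chi e^{-\Phi})=\Op(\chi^2)+O(1/s)$, we get $\|E^*v\|\ge c$. The operator $(D+k)^2$ is normal, so the claim follows.
\end{proof}

\paragraph{A starting point.}
Fix $k_0$ in the open set where the two bands are parallel. Consider the analytic set
\[
\{(z,\lambda)\in\C^2:\ \lambda\text{ and }\lambda+\omega\text{ belong to }\sigma(H_{k_0+zb})\}.
\]
Its fibers over $z$ are discrete, and it has uncountably many real points. It therefore contains an irreducible curve $\Gamma$ through a real point, and the projection $(z,\lambda)\mapsto z$ is open on $\Gamma$.

On $\Gamma\cap\{|\im z|\le s\}$, formula \eqref{ray} gives $\re\lambda\ge-s^2/2$ and $|\im\lambda|\le Cs(\re\lambda+s^2/2)^{1/2}$. So $e^{-\lambda-z^2}$ tends to zero at infinity on this set, and its modulus attains its maximum at a point with $|\im z|=s$. Comparison with the real point shows that $\re\lambda\le s^2+C$ there. Hence $\re\mu\le4s^2$ for large $s$.

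We take $s=s_1:=q_j^2$ with $j$ large. Replacing $b$ by $-b$ if necessary, we have found a point of $\Gamma$ above some $k=\xi+is_1b$. We now keep $\xi$ fixed. By Lemma~\ref{l:3d}, $|\mu-z_{n_0}(s_1)|\le C_0$ for some $n_0$ with $|n_0|^2\le5s_1^2$.

\paragraph{Trapping.}
Join $n$ and $n'$ by an edge if $|z_n(s_1)-z_{n'}(s_1)|\le2C_0$. We claim that the connected component $\mathcal N$ of $n_0$ lies in the ball $|n|^2\le6s_1^2$.

If not, a path from $n_0$ visits at least $cs_1^2$ distinct points of this ball before leaving it. Each of its steps $r$ inside the ball satisfies $|r|\le5s_1$ and $|r\cdot b|\le C_0/s_1$. By \eqref{approx}, this forces $r\cdot b^j=0$. So the points lie in a plane. The difference $r$ of any two of them satisfies $c|r|^{-1000}\le|r\cdot b|\le C|r|q_j^{-10}$, so their mutual distances tend to infinity with $j$. There are therefore only $o(s_1^2)$ of them, a contradiction.

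The distances $|z_n(s)-z_{n'}(s)|$ are nondecreasing in $s$. For all $s\ge s_1$, the closed discs of radius $C_0$ around $z_n(s)$, $n\in\mathcal N$, are thus disjoint from the other discs. They also lie in $\{\re\mu<7s^2\}$. Consider the set of $s\ge s_1$ for which $\Gamma$ has a point above $\xi+isb$ with $\mu$ in one of these discs. It is closed by compactness. It is open by Lemma~\ref{l:3d} and the openness of the projection. So it equals $[s_1,\infty)$.

\paragraph{Conclusion.}
Let $s\to\infty$ along these points. Then $\re\mu$ is bounded, and $\mu/(2is)$ tends to a real number $\ell$ along a subsequence. Take normalized $u$ and $v$ as in \eqref{orth}. By \eqref{ray}, both are bounded in $H^1$, and $(\pi_b-\ell)u$ and $(\pi_b-\ell)v$ tend to zero in $H^{-1}$. Along a further subsequence, $u$ and $v$ converge in $L^2$ to orthonormal eigenfunctions of $\pi_b$ with the same eigenvalue.

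By \eqref{dioph}, $b\cdot\cA=b\cdot\nabla\zeta$ for a smooth real periodic function $\zeta$. So $\pi_b$ is unitarily equivalent to $b\cdot(D+\xi)$, whose eigenvalues are simple. This contradiction proves Theorem~\ref{t:NP}.\qed

\section{Insulators}\label{s:ins}

We prove Theorem~\ref{t:ins}. Here $N_k$ is constant, the gap is open everywhere, and $\jB=0$. Let $\langle\!\langle X,Y\rangle\!\rangle=(2\pi)^{-d}\int_\cB\Tr(X_k^*Y_k)\,dk$ on quasi-periodic families of Hilbert--Schmidt operators. By \eqref{split}, \eqref{long} and the periodicity of $\Omega$,
\begin{equation}\label{ins}
\jab(t)/\eps=\sH+2\re\langle\!\langle\cJ(t),P^{(1)}P\rangle\!\rangle+O(\eps+\eps^2t).
\end{equation}
The first assertion follows from the last claim of Proposition~\ref{p:long}. The pointwise limit in the second assertion is Proposition~\ref{p:deph} with $X=\cB$.

For the mean square we use the argument of the RAGE theorem. The maps $X\mapsto(U_k(t)^*X_{k(t)}U_k(t))_k$ form a unitary group for $\langle\!\langle\cdot,\cdot\rangle\!\rangle$. Let $c_\eps(t)=\langle\!\langle\cJ(t),\cJ\rangle\!\rangle$, and let $I$ be any interval of length $T$. The operator $T^{-1}\int_I|\cJ(t)\rangle\!\rangle\langle\!\langle\cJ(t)|\,dt$ has norm at most its Hilbert--Schmidt norm. Hence
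\begin{equation}\label{rage}
\frac1T\int_I|\langle\!\langle\cJ(t),P^{(1)}P\rangle\!\rangle|^2dt\le C\Big(\frac1{T^2}\int_0^T\!\!\int_0^T|c_\eps(t-t')|^2dt\,dt'\Big)^{1/2}.
\end{equation}
For fixed $t$, $U_k(t)\to e^{-itH_k}$ strongly as $\eps\to0$. So $c_\eps(t)$ converges boundedly to
\[
c_0(t)=(2\pi)^{-d}\int_\cB\sum_{n\le N<m}|\langle u_m,\partial_\alpha Hu_n\rangle|^2e^{-it(\lambda_m-\lambda_n)}dk .
\]
By Lemma~\ref{l:RL}, $c_0(t)\to0$ as $|t|\to\infty$. The right side of \eqref{rage}, which does not depend on the position of $I$, thus tends to zero when $\eps\to0$ and then $T\to\infty$. Covering $[0,t]$ by intervals of length $T$ and using \eqref{ins} completes the proof.\qed

\section{Metals}\label{s:met}

We prove Theorem~\ref{t:met}. The function $N_k$ takes finitely many values. On the closure of $X_N=\{k\in\cB:N_k=N\}$ we have $\lambda_{N,k}\le\mu_{\rm F}\le\lambda_{N+1,k}$. By Assumption~\ref{a:met} these are never both equalities, so $\inf_{X_N}g_{N,k}>0$. The first assertion follows from \eqref{split} and Proposition~\ref{p:deph}, applied to each $X_N$.

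Under the hypothesis of the second assertion, \eqref{long} holds for each $N$. It gives $\rho_k(t)=O(\eps+\eps^3t)$ uniformly in $k$, and we conclude by \eqref{split}.\qed

\section{Semi-metals}\label{s:sm}

We prove Theorem~\ref{t:sm}. Here $\jB=0$, and $H$ has no parallel bands by Theorem~\ref{t:NP}. We write $\tau=\sqrt\eps\,t$.

\subsection{The local model}

Near $k^i$, the spectral subspace of the bands $N$ and $N+1$ has an analytic orthonormal frame $S_k:\C^2\to H^2_{\rm per}$. Write $h_k=S_k^*H_kS_k=b_0(k)+b(k)\cdot\sigma$, so that $\omega=2|b|$. The differential of $b$ at $k^i$ is $M_i$ followed by an isometry from $\R^2$ into $\R^3$. We multiply $M_i$ on the left by a rotation, so that $M_ie_\beta=m_i\ee$. After a constant unitary change of frame, the isometry is the standard inclusion.

We now use $M_i(k-k^i)$ as the variable and $m_i\eps$ as the field strength, and we keep calling them $k$ and $\eps$. Then
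\[
b(k)=(k,0)+O(|k|^2),\qquad k(t)=k-\eps t\ee,\qquad\partial_\beta=\partial_1,\qquad\partial_\alpha=f\cdot\nabla\ \text{ with }f=M_ie_\alpha .
\]
Returning to the original variables produces the Jacobian $|\det M_i|^{-1}$, and $m_if_1=M_ie_\alpha\cdot M_ie_\beta$.

Let $E_-$ and $E_+$ be the eigenprojectors of $\lambda_N$ and $\lambda_{N+1}$. We have
\begin{equation}\label{local}
E_\pm=\tfrac12S\big(1\pm\tfrac b{|b|}\cdot\sigma\big)S^*,\qquad\|\nabla^lE_\pm\|_*\le C_l|k|^{-l},\qquad S^*\partial_lH\,S=\partial_lb_0(0)+\sigma_l+O(|k|).
\end{equation}
The last identity holds because $h_0$ is scalar. Let $a=a_{N,N+1}=\omega^{-2}\Tr(E_-\partial_\alpha H\,E_+\partial_\beta H)$. Then $|a|\le C|k|^{-2}$ and $|\nabla a|\le C|k|^{-3}$.

The numbers $\Tr(p_k\sigma_l(1-p_k)\sigma_{l'})$ are real for $l,l'\in\{1,2\}$. So \eqref{local} gives $|\im a|\le C/|k|$. The other terms of \eqref{berry} have bounded denominators from below and a bounded sum. Hence $|\Omega_k|\le C/|k|$, which is integrable.

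\subsection{Around the Dirac points}

\begin{lemma}\label{l:ann}
There is $\delta_0>0$ such that, for $4\eps t\le r\le r'\le\delta_0$,
\[
\frac1\eps\Big|\int_{r\le|k|\le r'}\rho_k(t)\,dk\Big|\le C\Big(r'+\frac1{tr}+\frac{\eps t}r\Big).
\]
For the Dirac Hamiltonian $h^D$, this holds with $\delta_0=\infty$ and without the term $r'$.
\end{lemma}

\begin{proof}
Along $[k,k(t)]$ the gap is comparable to $|k|$. By \eqref{first2},
\[
\rho_k/\eps=\Theta_k+O(|k|^{-1}+\eps t|k|^{-3}).
\]
By \eqref{elements}, $P^{(1)}u_n=O(1)$ for $n<N$, and $P^{(1)}u_N=i\omega^{-2}\langle u_{N+1},\partial_\beta Hu_N\rangle u_{N+1}+O(1)$. For $n=N,N+1$, \eqref{follow} and \eqref{local} give $\|Uu_n-e^{-i\theta_n}u_n\|_*\le C\eps t/|k|$. Inserting these into \eqref{Theta}, we get
\[
\Theta_k=2\re\big(i\,a(k)e^{-it\bar\omega(k)}\big)+O(1+\eps t|k|^{-3}),\qquad\bar\omega(k)=\int_0^1\omega(k-s\eps t\ee)\,ds .
\]
The error terms integrate to $O(r'+\eps t/r)$.

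We have $\nabla\omega=2k/|k|+O(|k|)$ and $|k|\ge4\eps t$. So the radial derivative of $\bar\omega$ is at least $1$ if $\delta_0$ is small, and its second derivatives are $O(1/|k|)$. An integration by parts in the radial variable bounds the integral of $a\,e^{-it\bar\omega}$ by $C/(tr)$.

For $h^D$, the bounds \eqref{powers} hold in operator norm with $g=2|k|$ on all of $\R^2$, by homogeneity. There are no other bands, and $\Omega=0$. So the terms $O(1)$ and $O(|k|^{-1})$ are absent.
\end{proof}

\subsection{Close to the Dirac points: the crossover}

The quantity $F_R(\tau)$ is $(4\pi^2\eps)^{-1}\int_{|k|\le R}\rho_k(1)\,dk$ for $h^D$, with $f=\ee$ and $\eps=\tau^2$. By \eqref{duhP},
\begin{equation}\label{FR}
F_R(\tau)=-\frac1{4\pi^2}\int_{|q|\le R}\int_0^1\Tr\big(\sigma_1W_q(1,s)\,(\partial_1p)_{q-s\tau^2\ee}\,W_q(1,s)^*\big)\,ds\,dq .
\end{equation}
The integrand is $O(|q-s\tau^2\ee|^{-1})$. It is therefore bounded in $L^{3/2}$, and uniformly integrable. So $F_R$ extends continuously to $[0,\infty)$. If the first $\sigma_1$ in \eqref{FR} is replaced by $\sigma_2$, the integral vanishes: conjugation by $\sigma_1$ shows that the integrand is then odd in $q_2$.

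Lemma~\ref{l:ann} gives $|F_R-F_{R'}|\le C(1+\tau^2)/R$ for $R'\ge R>4\tau^2$. Hence $F_R\to F$ locally uniformly, and $F$ is continuous. At $\tau=0$, the trace in \eqref{FR} equals $-q_2^2|q|^{-3}\cos(2|q|s)$. Therefore
\[
F(0)=\frac1{4\pi}\int_0^\infty\frac{\sin2r}{2r}\,dr=\frac1{16}.
\]

We now prove the first assertion along sequences with $t\to\infty$ and $\tau\to\tau_0<\infty$. Fix $R>4\tau_0^2$ and $\delta\le\delta_0$. We split the integral $(4\pi^2\eps)^{-1}\int\rho_k\,dk$ into three parts.

Outside the discs $|k|\le\delta$, Proposition~\ref{p:deph} shows that the contribution tends to $\sH+O(\delta)$.

Each annulus $R/t\le|k|\le\delta$ contributes $O(\delta+(1+\tau^2)/R)$, by Lemma~\ref{l:ann}.

In the disc $|k|\le R/t$, we use \eqref{duhP} with $k=q/t$ and $t'=st$:
\[
\frac1\eps\int_{|k|\le R/t}\rho_k\,dk=-\int_{|q|\le R}\int_0^1\Tr\Big(\partial_\alpha H_{k(t)}\,U_k(t,st)\,\frac{\partial_1P_{k(st)}}t\,U_k(t,st)^*\Big)ds\,dq .
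\]
Here $k(st)=(q-s\tau^2\ee)/t$, so the integrand is uniformly integrable as before. Since $t\,b(q/t)\to(q,0)$ in $C^1_{\rm loc}$, we have
\[
t^{-1}\partial_1P_{k(st)}\to S_0(\partial_1p)_{q-s\tau_0^2\ee}S_0^*\quad\text{almost everywhere.}
\]
For the same reason, the propagator $w(t,st)$ of $h$ converges, up to a scalar phase, to $W_q(1,s)$ with parameter $\tau_0$. By \eqref{follow}, $U_k(t,st)S_{k(st)}=S_{k(t)}w(t,st)+O(\eps t)$. Finally, $S^*\partial_\alpha H\,S$ tends to $f\cdot\sigma$ plus a scalar, and the scalar drops out because $\Tr\partial_1p=0$. The disc thus contributes $f_1F_R(\tau_0)$ in the limit.

Letting $R\to\infty$ and $\delta\to0$, and returning to the original variables, we obtain the first assertion when $\tau$ is bounded.

\subsection{The Landau--Zener regime}

We turn to the second assertion, so that $\tau\to\infty$ and $s:=\eps t\le s_0$. The expected order of the current is $\eps\tau=\sqrt\eps\,s$. Along a subsequence, either $s\to0$ or $s\ge c$.

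By the choice of $s_0$, no segment $\{k^i\pm s'e_\beta:0<s'\le s_0\}$ contains a Dirac point modulo $\cR^*$. For a large fixed $R$, consider the tubes given in local coordinates by
\[
T_i=\{(x,\sqrt\eps\,y):0\le x\le s,\ |y|\le R\}.
\]
They are disjoint modulo $\cR^*$ when $\eps$ is small.

\paragraph{Outside the tubes.}
Let $d_k$ be the distance from the segment $[k,k(t)]$ to the Dirac points. The gap is at least $c$ times the distance to these points. So \eqref{energy} and \eqref{first1} give
\[
|\rho_k|\le C\min(1,\eps d_k^{-2}).
\]
The set $\{k\in\cB:d_k\le r\}$ has area $O(r(s+r))$. Outside the tubes we have $d_k\ge cR\sqrt\eps$, except on a set of area $O(R^2\eps)$. By a dyadic decomposition, the points outside the tubes with $d_k\le Cs$ contribute
\[
O\big(\eps(\tau/R+\log\tau+R^2)\big).
\]
If $s\ge c$, there are no other points. If $s\to0$, this covers the discs $|k|\le4s$. Their complement contributes $O(\eps)$, by Lemma~\ref{l:ann} and \eqref{first1}. In both cases the total is $\eps\tau\,(O(1/R)+o(1))$.

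\paragraph{Inside a tube.}
Fix $y\ne0$ with $|y|\le R$, and let $L>R$. Set $\ell(x)=(x,\sqrt\eps\,y)$ and $x_0=L\sqrt\eps$. Below, $\eta$ denotes any error such that $\lim_{L\to\infty}\limsup\eta=0$, where the upper limit is taken along our sequence, uniformly in $x$. Operator errors are measured in $\|\cdot\|_*$.

Let $\Gamma(x)$ solve $-i\eps\partial_x\Gamma=[H_{\ell(x)},\Gamma]$ with $\Gamma(x_0)=P_{\ell(x_0)}$. Consider an electron that starts at $k=\ell(x+s)$, with $-s+x_0\le x\le-x_0$. The excluded values of $x$ have measure $2x_0=o(s)$, and $\rho_k$ is bounded. We follow the state through three stages.

\emph{Before the crossing.} On the segment from $k$ to $\ell(x_0)$, the gap at $\ell(x')$ is at least $cx'$. So \eqref{first1} and \eqref{energy} give $UP_kU^*=\Gamma(x)+O(L^{-2})$.

\emph{The crossing.} The passage from $x_0$ to $-x_0$ takes a time $2L/\sqrt\eps$. By \eqref{duhP}, $P_{N-1}$ is transported with an error $O(L\sqrt\eps)$. By \eqref{follow}, the bands $N$ and $N+1$ evolve under $h$, with the same error. Rescale $k$ by $\sqrt\eps$ and time by $1/\sqrt\eps$. Up to a phase, this evolution converges to the propagator $w_L$ of $t'\mapsto-t'\sigma_1+y\sigma_2$ from $-L$ to $L$. The Landau--Zener formula \cite{Zen} states that
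\[
\lim_{L\to\infty}\Tr\big((1-p_{(-L,y)})\,w_L\,p_{(L,y)}\,w_L^*\big)=e^{-\pi y^2}.
\]
Hence, at $x=-x_0$,
\begin{equation}\label{state}
\Gamma=P+e^{-\pi y^2}(E_+-E_-)+E_+\Gamma E_-+E_-\Gamma E_++\eta .
\end{equation}

\emph{After the crossing.} For $-s\le x\le-x_0$, the choice of $s_0$ ensures that $g_{N-1}$, $g_N$ and $g_{N+1}$ are at least $c|x|$ at $\ell(x)$. By \eqref{first1}, the projectors $P_{N-1}$, $P_N$ and $P_{N+1}$ are transported with errors $O(L^{-2})$. So are their differences $E_\pm$. Therefore \eqref{state} holds on this whole interval.

\medskip
Let $X=\omega^{-1}(E_+\partial_\alpha H\,E_--E_-\partial_\alpha H\,E_+)$. Then $[H,X]=E_+\partial_\alpha H\,E_-+E_-\partial_\alpha H\,E_+$, and \eqref{state} gives
\[
\rho_{\ell(x+s)}(t)=-e^{-\pi y^2}\partial_\alpha\omega(\ell(x))-\Tr([H,X]\Gamma)+\eta .
\]
By the equation for $\Gamma$, we have $\Tr([H,X]\Gamma)=i\eps\Tr(X\partial_x\Gamma)$. By \eqref{powers}, $\|X\|\le C/|x|$ and $\|\partial_xX\|\le C/x^2$. After an integration by parts, the integral of this term in $x$ is $O(\eps/x_0)=o(s)$. Moreover $\partial_\alpha\omega(\ell(x))=\partial_\alpha\omega(x\ee)+O(R/L)$. Letting $L\to\infty$, we obtain
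\[
\int_0^s\rho_{\ell(x)}(t)\,dx=-e^{-\pi y^2}\int_0^s\partial_\alpha\omega(-x\ee)\,dx+o(s).
\]
We integrate over $|y|\le R$, by dominated convergence, and then let $R\to\infty$. Since $\int_\R e^{-\pi y^2}dy=1$, the cone contributes
\begin{equation}\label{cone}
-\sqrt\eps\int_0^s\partial_\alpha\omega(-x\ee)\,dx+o(\sqrt\eps\,s)
\end{equation}
to $\int\rho_k\,dk$. In the original variables, this is the second assertion.

The same proof applies to $h^D$. By scaling, $4\pi^2\eps F(\tau)=\lim_{r\to\infty}\int_{|k|\le r}\rho_k(t)\,dk$ for any $(\eps,t)$ with $\sqrt\eps\,t=\tau$, and we may choose $\eps t\to0$. Since $\partial_1\omega(-x\ee)=-2$ for $h^D$, \eqref{cone} gives $F(\tau)\sim\tau/(2\pi^2)$.

For a general cone, $\partial_\alpha\omega(-x\ee)=-2f_1+O(x)$. When $\tau\to\infty$ and $\eps t\to0$, \eqref{cone} is therefore $4\pi^2\eps f_1F(\tau)+o(\eps\tau)$. This proves the first assertion in the remaining case.\qed

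\appendix
\section{Two examples: proof of Proposition~\ref{p:opt}}

In both examples $N=1$ and the first gap is open. We write $\partial=d/dk$. The projector $P_k$ is not constant, because $P_{k+K}=T_KP_kT_K^*$ and $T_K$ has no eigenvector for $K\ne0$. By analyticity, $\partial P$ and $P^{(1)}$ are nonzero almost everywhere.

\subsection{Runaway electrons}

Let $u=2\kappa\,{\rm sn}^2(x|\kappa)$ and $L=D^2+u$, so that $H=L/2$ up to a constant. The spectrum of $L$ is $[\kappa,1]\cup[1+\kappa,\infty)$, and the first interval is the first band \cite{MW}. The equation $u''=3u^2-4(1+\kappa)u+4\kappa$ implies the classical stationary Lax relation
\[
[L,Q]=0,\qquad Q=D^3+\tfrac34(uD+Du)-(1+\kappa)D .
\]
Let $G=(L+1)^{-1}$ and $A=QG$. The symmetric operator $A$ commutes with $L$, and $\|A_k\psi\|\le C\|\psi\|_*$. The operators $\partial A_k$ are the fibers of
\[
(3D^2+\tfrac32u-1-\kappa)G-2QGDG .
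\]
As $\kappa\to0$, $u=O(\kappa)$ in $C^1$. Up to errors $O(\kappa)$ in norm, this operator is therefore
\[
\frac{D^4+4D^2-1}{(D^2+1)^2}=1+2G(1-2G)+O(\kappa).
\]
On the range of $1-P$ we have $0\le G\le\frac12$. So, for small $\kappa$,
\begin{equation}\label{mourre}
(1-P)\,\partial A\,(1-P)\ge\tfrac12(1-P).
\end{equation}

Let $\psi=Uu_{1,k}$ and $\chi=U(1-\Pi_k)u_{1,k}$. By Lemma~\ref{l:super}, $\|\chi(0)\|_*\le C\eps$. On a fixed set of occupied momenta of positive measure, we also have $\|\chi\|\ge c\eps$. Take $k$ in this set. By \eqref{invariant}, $\|P_{k(t)}\chi\|\le C\eps^2$. Then \eqref{mourre} gives
\[
-\frac d{dt}\langle\chi,A_{k(t)}\chi\rangle=\eps\langle\chi,\partial A_{k(t)}\chi\rangle\ge c\eps^3 .
\]
Thus $c\eps^3t-C\eps^2\le|\langle\chi,A\chi\rangle|\le C\eps\|\chi\|_*$, and $\|\chi\|_*\ge c\eps^2t$ for $t\ge C/\eps$.

By \eqref{invariant} again, $\|(1-P_{k(t)})(\psi-\chi)\|_*\le C\eps$. After increasing $C$, we get $\|(1-P_{k(t)})\psi\|_*\ge c\eps^2t$. On the other hand, for every $k$, the energy balance and the gap give
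\[
\eps\int_0^t\rho_k(t')\,dt'=\langle\psi,H_{k(t)}\psi\rangle-\lambda_{1,k(t)}\ge c\,\|(1-P_{k(t)})\psi\|_*^2 .
\]
The left side is therefore nonnegative for all $k$, and at least $c\eps^4t^2$ on a set of positive measure. The first assertion follows from \eqref{split}.

\subsection{Revival after one Bloch period}

For $V=\cos x$ we have $\cR^*=\Z$, and all gaps are open by Ince's theorem \cite{MW}. Choose $u_{m,k}$ smooth in $k\in\R$, with $\langle u_m,\partial u_m\rangle=0$. Then $u_{m,k-1}=e^{i\zeta_m}T_{-1}u_{m,k}$, with $\zeta_m$ independent of $k$. Let $\bar\lambda_m=\int_0^1\lambda_{m,k}\,dk$. Kato's adiabatic theorem \cite{Kato} gives, for each $m$,
\[
U_k(1/\eps)\,u_{m,k}=e^{-i\bar\lambda_m/\eps}\,u_{m,k-1}+o(1)\quad\text{in }L^2_{\rm per}.
\]
We insert this into \eqref{ins} and use \eqref{elements} and dominated convergence:
\[
\frac{\jab(1/\eps)}\eps=\frac1\pi\sum_{m\ge2}c_m\sin\Big(\frac{\bar\lambda_m-\bar\lambda_1}\eps-\zeta_m+\zeta_1\Big)+o(1),\qquad c_m=\int_0^1a_{1m}(k)\,dk\ge0 .
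\]
The sum $\sum_mc_m=\int_0^1\|\partial P\,u_1\|^2dk$ is finite and positive. The frequencies $\bar\lambda_m-\bar\lambda_1$ are positive and distinct. The series is thus a nonzero almost periodic function of $1/\eps$, and it does not tend to zero.\qed

\end{document}
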